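\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\affg}{\widehat{\mathfrak{g}}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\gker}{\operatorname{Ker}^{\infty}}

\begin{document}

\title[Dual pairs of minimal and principal W-algebras]{On dual pairs of non-admissible minimal and principal W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, free of linkage theory, of the theorem of Arakawa, Creutzig and Kawasetsu on dual pairs of minimal and principal W-algebras of types $d_4$, $e_6$, $e_7$, $e_8$.
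We also derive the collapse of the first of these principal W-algebras to a Virasoro minimal model from a computation in conformal weight four.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simply-laced simple Lie algebra with dual Coxeter number $h^\vee$ and highest root $\theta$.
We write $V^k(\g)$, $\W^k(\g,f_\theta)$ and $\W^k(\g)$ for the universal affine vertex algebra, minimal W-algebra \cite{KRW03} and principal W-algebra \cite{FF90} at a non-critical level $k$.
Their simple quotients are $L_k(\g)$, $\W_k(\g,f_\theta)$ and $\W_k(\g)$.

For $\g=d_4,e_6,e_7,e_8$ and $m\in\Z_{\geq -1}$, define $k(m)$ and $\ell(m)$ by
\[
k(m)=-\frac{h^\vee}{6}+m,\qquad
\frac{1}{k(m)+h^\vee}+\frac{1}{\ell(m)+h^\vee}=1 .
\]
Kawasetsu \cite{Kaw18} found that $\W_{k(0)}(\g,f_\theta)$ is rational and lisse although $k(0)$ is not admissible, and Arakawa and Moreau \cite{AM18} extended the lisse property to all the levels $k(m)$.
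Arakawa, Creutzig and Kawasetsu then tied these algebras to principal W-algebras by the next two theorems.
Recall that a \emph{dual pair} consists of two vertex subalgebras, each of which is the commutant of the other.

\begin{theorem}[{\cite[Theorem 1.1]{ACK}}]\label{th:main}
Suppose that $\g$ is one of $d_4,e_6,e_7,e_8$, that $m\geq0$, and that $k(m)<0$.
Give $L_1(\g)$ the Urod conformal vector of \cite{ACF22}.
Then there is a conformal embedding
\[
\W_{k(m)}(\g,f_\theta)\otimes\W_{\ell(m)}(\g)\hookrightarrow
\W_{k(m-1)}(\g,f_\theta)\otimes L_1(\g)
\]
under which the two factors on the left become a dual pair.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 2.1]{ACK}}]\label{th:vir}
For $\g=d_4,e_6,e_7,e_8$, the algebra $\W_{\ell(0)}(\g)$ is isomorphic to the simple Virasoro vertex algebra $\on{Vir}_{-22/5}$.
In particular, it is rational and lisse.
\end{theorem}

The purpose of this note is to give simpler proofs of both statements.

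The proof of Theorem \ref{th:main} in \cite{ACK} rests on the linkage principle and block decomposition for principal W-algebras, on a branching rule in a Grothendieck group, and on the computation of an integral Weyl group for each of the eleven pairs $(\g,m)$.
It also uses the simplicity of the minimal reduction of $L_k(\g)$.
We need none of these.
Our observation is that the Virasoro zero mode of $\W^{\ell}(\g)$ alone separates the vacuum sector from everything else.
Its eigenvalues can be read off from a Weyl filtration of $V^{k-1}(\g)\otimes L_1(\g)$, and an elementary estimate on the root lattice shows that zero occurs only in the first step.

As in \cite{ACK}, the homomorphism in Theorem \ref{th:main} comes from the results of \cite{ACL19} and \cite{ACF22} on universal algebras.
We also keep two ideas from \cite{ACK}: commutants are identified with generalized kernels of Virasoro zero modes, and the commutant of the minimal W-algebra is found from the positivity of its conformal weights.
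Simplicity is obtained by a projection argument that goes back to Dong and Mason \cite{DM97}, in the form given in \cite[Lemma 2.2]{ACKLS}.

In \cite{ACK}, Theorem \ref{th:vir} is deduced from Theorem \ref{th:main}, the structure theory of \cite{Kaw18}, and the asymptotics of characters; see \cite{CGGK} for a more explicit study of the case $m=0$.
Our proof is independent of all three.
It uses the absence of a primitive quartic invariant of $\on{Aut}(\g)$, a familiar feature of Deligne's exceptional series \cite{De96}.
Its counterpart for vertex algebras appears, for instance, in \cite{Tui09}.

\section{Proof of Theorem \ref{th:vir}}

Put $U=\W^{\ell(0)}(\g)$ and $p=5h^\vee/6$, so that $\ell(0)+h^\vee=p/(p-1)$.
In all four cases the conformal vector $\omega$ of $U$ has central charge
\[
c=\on{rk}(\g)\Bigl(1-\frac{h^\vee(h^\vee+1)}{p(p-1)}\Bigr)=-\frac{22}{5}.
\]
Let $f$ be the principal nilpotent element.
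The algebra $U$ is freely generated by fields indexed by a homogeneous basis of the centralizer $\g^f$.
Their conformal weights are the degrees of $\g$ (see Table \ref{table}), and the generator of weight two is $\omega$ \cite[Chapter 15]{FBZ04}.
In particular, $U_0=\C\vac$ and $U_1=0$.
By \cite{Li94}, $U$ has a unique invariant bilinear form for which $\vac$ has norm one.
This form is symmetric, and its radical is a proper ideal.

Let $X\subset U_4$ be the span of $L_{-2}^2\vac$ and $L_{-4}\vac$, and set
\[
v=\bigl(L_{-2}^2-\tfrac35L_{-4}\bigr)\vac .
\]
Then $L_1v=0$ and $L_2v=(c+\frac{22}{5})\omega=0$.
As $L_n$ is adjoint to $L_{-n}$, the vector $v$ is orthogonal to $X$.
We claim that it is orthogonal to all of $U_4$.

For $e_6,e_7,e_8$ there is no generator of weight $3$ or $4$, so $U_4=X$.
For $d_4$, the group $S_3$ of diagram automorphisms fixes the principal $\mathfrak{sl}_2$-triple.
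It therefore acts on the BRST complex and on $U$, fixing $\omega$ and preserving the form.
The space $U_4/X$ of generators of weight four is isomorphic, as an $S_3$-module, to the part of $\g^f$ belonging to the exponent $3$.
This has no invariants, because $f$ is principal in $\g^{S_3}=g_2$, whose exponents are $1$ and $5$.
Hence the $S_3$-average $\bar w$ of any $w\in U_4$ lies in $X$, and $(v|w)=(v|\bar w)=0$.
This proves the claim.

Thus $v$ lies in the radical and vanishes in $\W_{\ell(0)}(\g)$.
It is well known that $v$ generates the maximal ideal of the universal Virasoro vertex algebra of central charge $-22/5$, and that $\on{Vir}_{-22/5}$ is rational and lisse, with two simple modules, of lowest weights $0$ and $-1/5$ (see \cite{Wan93}).
So $\W_{\ell(0)}(\g)$ is a direct sum of copies of these two modules.
Its weights are integers and its weight zero space is a line, whence $\W_{\ell(0)}(\g)=\on{Vir}_{-22/5}$.
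\qed

\section{Weyl filtration of $V^{k-1}(\g)\otimes L_1(\g)$}\label{sec:filtration}

In this section $\g$ is any simply-laced simple Lie algebra, $k$ is a real number with
\[
p:=k+h^\vee>1,
\]
and $\ell+h^\vee=p/(p-1)$.
Roots have norm $2$.
We denote by $Q$ the root lattice, by $P_+$ the set of dominant integral weights, and by $\rho$ the Weyl vector.
For $\lam\in P_+$, let $E_\lam$ be the simple $\g$-module of highest weight $\lam$ and $V^k(\lam)$ the Weyl module of level $k$ induced from it.
The Sugawara operator $L_0^\g$ acts on $E_\lam\subset V^k(\lam)$ by
\[
\Delta_\lam=\frac{(\lam|\lam+2\rho)}{2p}\geq 0 .
\]
For a locally finite operator $S$ on a space $M$, let $\gker(S,M)=\bigcup_n\ker S^n$ be its generalized kernel.
This is an exact functor of $M$.

Set
\[
V=V^{k-1}(\g)\otimes L_1(\g),
\]
with the diagonal action of $\affg$ at level $k$, and let $L_0$ be its usual grading operator.
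Write $H=H^0_{DS,f_\theta}$ for the minimal Drinfeld--Sokolov reduction, so that $H(V^k(\g))=\W^k(\g,f_\theta)$.
Let $L_0^{min}$ and $L_0^W$ be the Virasoro zero modes of $\W^k(\g,f_\theta)$ and $\W^\ell(\g)$.
The proof of Theorem \ref{th:main} uses the following three results on W-algebras, none of which concerns their simple quotients.

\begin{theorem}[\cite{ACL19}]\label{th:ACL}
The commutant $V^{\g[t]}$ of $V^k(\g)$ in $V$, with its coset conformal vector, is isomorphic to $\W^\ell(\g)$.
In particular, $L_0^W=L_0-L_0^\g$ on $V$.
\end{theorem}

\begin{theorem}[\cite{ACF22}]\label{th:ACF}
The vertex algebras $H(V)$ and $\W^{k-1}(\g,f_\theta)\otimes L_1(\g)$ are isomorphic.
The homomorphism
\[
\Phi\colon\W^k(\g,f_\theta)\otimes\W^\ell(\g)\longrightarrow H(V)\cong\W^{k-1}(\g,f_\theta)\otimes L_1(\g),
\]
obtained by applying $H$ to $V^k(\g)\otimes V^{\g[t]}\to V$, is conformal for the Urod conformal vector of $L_1(\g)$.
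\end{theorem}

\begin{theorem}[\cite{KW04,Ara05,Ara15}]\label{th:DS}
The functor $H$ is exact on the category of $\affg$-modules of level $k$ on which $\g$ acts locally finitely and $t\g[t]$ acts locally nilpotently.
The operator $L_0^{min}$ is diagonalizable on $H(V^k(\lam))$, with eigenvalues in
\[
\Delta_\lam-\tfrac12(\lam|\theta)+\tfrac12\Z_{\geq0}.
\]
For $\lam=0$, its kernel is spanned by the vacuum vector.
\end{theorem}

For $d\geq0$, let $F_d\subset V$ be the $\affg$-submodule generated by $\vac\otimes L_1(\g)_{\leq d}$, where $L_1(\g)$ has its usual grading.
Put $F_{-1}=0$.
This filtration is standard, and part (3) below is known from \cite{ACL19}; we include the short proofs.

\begin{lemma}\label{lem:filtration}
We have $V=\bigcup_dF_d$ and $F_0=V^k(\g)$. Moreover:
\begin{enumerate}
\item $F_d/F_{d-1}$ is a finite direct sum of Weyl modules $V^k(\lam)$ with $\lam\in P_+\cap Q$ and $d\in\frac12|\lam|^2+\Z_{\geq0}$.
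\item $L_0^W$ preserves $F_d$ and acts on a summand $V^k(\lam)$ of $F_d/F_{d-1}$ as the scalar $d-\Delta_\lam$.
\item $\gker(L_0^\g,V)=V^{\g[t]}$. Hence the vacuum vector of each summand $V^k(0)$ of $F_d/F_{d-1}$ lifts to $F_d\cap V^{\g[t]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\vac\otimes L_1(\g)$ is stable under $\g[t]$.
By the tensor identity for induced modules, its inclusion induces an isomorphism
\[
U(\affg)\otimes_{U(\g[t]\oplus\C K)}L_1(\g)\xrightarrow{\ \sim\ }V,
\]
where $K$ acts by $k$.
Since induction is exact, the $F_d$ exhaust $V$ and $F_d/F_{d-1}$ is induced from the $\g$-module $L_1(\g)_d$, with $t\g[t]$ acting by zero.
In particular $F_0=V^k(\g)$.
As $L_1(\g)$ is the lattice vertex algebra of $Q$, each weight $\lam$ of $L_1(\g)_d$ lies in $Q$ and satisfies $d\in\frac12|\lam|^2+\Z_{\geq0}$.
This gives (1).

Both $L_0$ and $L_0^\g$ preserve $F_d$.
They act on the top $E_\lam$ of a summand of $F_d/F_{d-1}$ by $d$ and $\Delta_\lam$, and their difference commutes with $\affg$.
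This gives (2).

By (1), $L_0^\g$ is locally finite on $V$ with non-negative eigenvalues.
Since $xt^n$ lowers these by $n$, the $\g$-module $\gker(L_0^\g,V)$ is killed by $t\g[t]$.
So $2pL_0^\g$ acts on it as the Casimir element of $\g$, which is a positive scalar on $E_\lam$ for $\lam\ne0$.
Thus $\gker(L_0^\g,V)\subset V^{\g[t]}$, and the reverse inclusion is clear.
The last statement follows from the exactness of $\gker$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We shall use that a tensor product of two simple conformal vertex algebras of countable dimension is simple.
This is a consequence of Schur's lemma and the density theorem, cf.\ \cite[Corollary 4.7.3]{FHL93}.

\begin{lemma}\label{lem:pair}
Let $B_1,B_2$ be commuting vertex subalgebras of a simple conformal vertex algebra $A$.
Let $\omega_i\in B_i$ be such that $S_i=(\omega_i)_{(1)}$ is locally finite on $A$, and assume that
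\[
\gker(S_1,A)=B_2,\qquad \gker(S_2,A)=B_1 .
\]
Then $B_1$ and $B_2$ are simple and form a dual pair in $A$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat $B_2$.
We have
\[
B_2\subset\on{Com}(B_1,A)\subset\ker S_1\subset B_2,
\]
so $B_2$ is the commutant of $B_1$.

For simplicity we argue as in \cite[Lemma 2.2]{ACKLS}.
Let $0\neq b\in B_2$.
The vectors $a_{(n)}b$, with $a\in A$ and $n\in\Z$, span a nonzero $A$-submodule of $A$ \cite[Proposition 4.5.6]{LL04}, so they span $A$.
The span of the vectors $b_{(n)}a$ is stable under the translation operator, so by skew-symmetry it is $A$ as well.
We may therefore write $\vac=\sum_j b_{(n_j)}a_j$ with $a_j\in A$.
Let $\pi\colon A\to B_2$ be the projection along the other generalized eigenspaces of $S_1$.
The modes of $b$ commute with $S_1$, hence with $\pi$, and we obtain
\[
\vac=\sum_j b_{(n_j)}\pi(a_j).
\]
Thus $b$ generates the unit ideal of $B_2$.
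\end{proof}

\begin{theorem}\label{th:criterion}
In the setting of Section \ref{sec:filtration}, assume that
\begin{enumerate}
\item[(a)] $k\leq-1$;
\item[(b)] $\Delta_\lam\notin\frac12|\lam|^2+\Z_{\geq0}$ for every nonzero $\lam\in P_+\cap Q$.
\end{enumerate}
Then $\Phi$ descends to a conformal embedding
\[
\W_k(\g,f_\theta)\otimes\W_\ell(\g)\hookrightarrow\W_{k-1}(\g,f_\theta)\otimes L_1(\g)
\]
under which the two factors on the left become a dual pair.
\end{theorem}

\begin{proof}
The functor $H$ is exact and commutes with increasing unions.
So $H(V)$ is the union of the subspaces $H(F_d)$, and $H(F_d)/H(F_{d-1})$ is the direct sum of the $H(V^k(\lam))$ over the summands in Lemma \ref{lem:filtration}\,(1).
The operators $L_0^W$ and $L_0^{min}$ preserve this filtration and are diagonalizable on its quotients, so they are locally finite.
We claim that
\begin{align}
\gker(L_0^W,H(V))&=\Phi(\W^k(\g,f_\theta)),\label{eq:1}\\
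\gker(L_0^{min},H(V))&=\Phi(\W^\ell(\g)).\label{eq:2}
\end{align}
The inclusions $\supset$ hold because the two subalgebras commute.

On a summand $H(V^k(\lam))$ of $H(F_d)/H(F_{d-1})$, the operator $L_0^W$ is the scalar $d-\Delta_\lam$.
By (b), this vanishes only if $\lam=0$, and then $d=0$.
So the generalized kernel is $H(F_0)$, which is \eqref{eq:1}.

Next, $\rho+w\rho$ is a sum of positive roots for every element $w$ of the Weyl group.
For the reflection in $\theta$ this vector is $2\rho-(h^\vee-1)\theta$.
Together with (a), this gives
$(\lam|2\rho)\geq(h^\vee-1)(\lam|\theta)\geq p(\lam|\theta)$ for $\lam\in P_+$, that is,
\[
\Delta_\lam-\tfrac12(\lam|\theta)\geq\frac{|\lam|^2}{2p}.
\]
By Theorem \ref{th:DS}, the kernel of $L_0^{min}$ on $H(F_d)/H(F_{d-1})$ is therefore spanned by the vacuum vectors of the summands with $\lam=0$.
Given $a\in\gker(L_0^{min},H(F_d))$, Lemma \ref{lem:filtration}\,(3) thus provides $u\in F_d\cap V^{\g[t]}$ whose class $\Phi(u)$ satisfies
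\[
a-\Phi(u)\in\gker(L_0^{min},H(F_{d-1})).
\]
Induction on $d$ gives \eqref{eq:2}.

Now $A=\W_{k-1}(\g,f_\theta)\otimes L_1(\g)$ is simple, and it is a quotient of $H(V)$ by Theorem \ref{th:ACF}.
Let $B_1$ and $B_2$ be the images of $\W^k(\g,f_\theta)$ and $\W^\ell(\g)$ in $A$.
Since $\gker$ is exact, \eqref{eq:1} and \eqref{eq:2} give
\[
\gker(L_0^W,A)=B_1,\qquad\gker(L_0^{min},A)=B_2 .
\]
By Lemma \ref{lem:pair}, $B_1$ and $B_2$ form a dual pair and are simple.
Hence $B_1\cong\W_k(\g,f_\theta)$ and $B_2\cong\W_\ell(\g)$.
The induced map $B_1\otimes B_2\to A$ is injective because its source is simple, and it is conformal because $\Phi$ is.
\end{proof}

The levels in Theorem \ref{th:main} are the integers $k$ with $5h^\vee/6\leq p\leq h^\vee-1$.
They satisfy $p>1$ and (a), so the next lemma completes the proof of Theorem \ref{th:main}.

\begin{lemma}\label{lem:estimate}
Condition \textup{(b)} holds if $\g$ is one of $d_4,e_6,e_7,e_8$ and $5h^\vee/6\leq p<h^\vee$.
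\end{lemma}

\begin{proof}
Let $0\neq\lam\in P_+\cap Q$, so that $|\lam|^2$ is a positive even integer.
If $|\lam|^2=2$, then $\lam=\theta$, and $\Delta_\theta=h^\vee/p\in(1,6/5]$ is not an integer.
For all other $\lam$ we show that $\Delta_\lam<\frac12|\lam|^2$, or equivalently
\begin{equation}\label{eq:3}
2(\lam|\rho)<(p-1)|\lam|^2 .
\end{equation}

Suppose that $|\lam|^2\geq6$.
Table \ref{table} shows that $4|\rho|^2<6(p-1)^2$.
Hence $2|\rho|<(p-1)|\lam|$, and \eqref{eq:3} follows from the Cauchy--Schwarz inequality.

Suppose that $|\lam|^2=4$.
Then $(\lam|\theta)\leq\sqrt8$, while $(\lam|\theta)\geq2$ because $Q$ contains no nonzero minuscule weight.
So $(\lam|\theta)=2$, and $\lam-\theta$ has norm $2$ and is orthogonal to $\theta$.
It is thus a root of the subsystem $\theta^\perp$ generated by the simple roots orthogonal to $\theta$.
By Table \ref{table}, its height is at most $2h^\vee/3-3$.
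Therefore
\[
(\lam|\rho)\leq(h^\vee-1)+\Bigl(\frac{2h^\vee}{3}-3\Bigr)=\frac{5h^\vee}{3}-4<2(p-1),
\]
which is \eqref{eq:3}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:filtration}, condition (b) also gives $\gker(L_0^W,V)=V^k(\g)$, while $\gker(L_0^\g,V)=\W^\ell(\g)$.
Lemma \ref{lem:pair} then shows that $L_k(\g)$ and $\W_\ell(\g)$ form a dual pair in $L_{k-1}(\g)\otimes L_1(\g)$.
This recovers the affine version of Theorem \ref{th:main} obtained in \cite{ACK}.
For general $k$, the intermediate criteria \cite[Theorems 4.4 and 4.6]{ACK} have a linkage hypothesis in place of (b); we neither use nor reprove them.
\end{remark}

\begin{table}[hbtp]
\caption{Root system data; here $|\rho|^2=h^\vee\dim\g/12$}
\label{table}
\begin{tabular}{c|c|c|c|c}
 & $d_4$ & $e_6$ & $e_7$ & $e_8$\\
\hline
$h^\vee$ & $6$ & $12$ & $18$ & $30$\\
degrees & $2,4,4,6$ & $2,5,6,\dots$ & $2,6,8,\dots$ & $2,8,12,\dots$\\
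$4|\rho|^2$ & $56$ & $312$ & $798$ & $2480$\\
$6(5h^\vee/6-1)^2$ & $96$ & $486$ & $1176$ & $3456$\\
type of $\theta^\perp$ & $3a_1$ & $a_5$ & $d_6$ & $e_7$\\
largest height in $\theta^\perp$ & $1$ & $5$ & $9$ & $17$
\end{tabular}
\end{table}

\end{document}
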